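# A short proof of the stable limit theorems for adaptive spectral covolatility estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altmeyer and Bibinger proved functional stable central limit theorems for three adaptive spectral estimators based on noisy, non-synchronous observations of a continuous semimartingale. We give one short proof of all three, including the estimated weights and the studentised limits. It uses only Jacod's general martingale limit theorem and textbook stochastic calculus. It also shows that their smoothness assumption on the drift is unnecessary.

## 1. Background and contribution

Reiß [R] introduced the spectral estimator of integrated volatility and proved that it is efficient. Bibinger and Reiß [BR] extended it to covolatility. Bibinger, Hautsch, Malec and Reiß [BHMR] constructed the efficient local method of moments for non-synchronous data. These papers assume Gaussian noise and no leverage.

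Altmeyer and Bibinger [AB, Theorems 1–3] proved functional stable limit theorems for the three adaptive estimators, allowing drift, leverage and non-Gaussian noise. Theirs is the only proof I know. It treats the estimators in turn, using explicit variance expansions, a synchronisation lemma, separate drift estimates and a case analysis of test martingales. It relies on [BR] and [BHMR] for the multivariate variances, and on [BHMR] for multivariate adaptivity.

The proof below uses no result from these papers. It rests on four simplifications.

1. **One approximation on one bin.** Each spectral statistic is replaced by a stochastic integral plus an exactly orthonormal transform of the noise. The triangle inequality disposes of the error. No synchronisation is needed.
2. **Homogeneity.** All bounds on the weights and their derivatives follow from the homogeneity of one function. The three estimators become instances of one estimator.
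3. **One stability argument.** A single $L^2$ argument handles all test martingales.
4. **Telescoping.** The pilot estimator uses present and future data, so the adaptive error is not a martingale. In [AB] the corresponding comparison is said to follow "likewise" from the oracle case. We prove what is needed by Abel summation and one telescoping sum.

The drift is removed by Girsanov's theorem, as in Mykland and Zhang [MZ]. The reduction to product test martingales comes from [JLMPV] and [AB]. Using derivatives of the weights goes back to [R] and [BHMR], and the final diagonalisation is from [BHMR]. The telescoping sum is a discrete analogue of the Itô–Wentzell formula.

## 2. The theorem

### Model

On a filtered space $(\Omega,\mathcal F,(\mathcal F_t)_{t\le1},P)$ with Brownian motion $W$, let
$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s\in\mathbb R^d,\qquad \Sigma=\sigma\sigma^\top .$$
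We observe $Y_i^p=X^p_{t_i^p}+\epsilon^p_{t_i^p}$ at the times $t_i^p=F_p^{-1}(i/n_p)$, for $0\le i\le n_p$ and $1\le p\le d$. For some $\alpha\in(1/2,1]$ we assume the following.

* The drift $b$ is progressively measurable with bounded paths.
* The adapted process $\sigma$ is either $\alpha$-Hölder or an Itô semimartingale with locally bounded characteristics, possibly with jumps. Every $\Sigma_t$ is positive definite.
* The variables $\epsilon_t^p$ are centred, mutually independent and independent of $\mathcal F$. For each $p$ they are identically distributed, with variance $\eta_p^2>0$ and finite eighth moment.
* Each $F_p$ is a distribution function on $[0,1]$ with a positive $\alpha$-Hölder density, and $n/n_p\to\nu_p\in(0,\infty)$.

Random $F_p$ that are independent of signal and noise are covered by conditioning on them, so we take the $F_p$ deterministic. Let $(\mathcal G_t)$ be the augmentation of $\mathcal F_t\vee\sigma(\epsilon_s:s\le t)$. Stable convergence refers to the $\sigma$-field $\mathcal G$ generated by $\mathcal F$ and the noise. Put
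$$H(t)=\operatorname{diag}\big(\eta_p^2\nu_p/F_p'(t)\big).$$

### Estimators

Let $1/h\in\mathbb N$ and $m=\sqrt n\,h\asymp\log n$. For $1\le k\le1/h$, put $s_k=(k-1)h$ and let $B_k=(s_k,kh]$ be the $k$-th bin. Frequencies range over $1\le j\le\lfloor nh\rfloor-1$. Define
$$\Phi_{jk}(t)=\sqrt{2/h}\,\sin\big(\pi j(t-s_k)/h\big)1_{B_k}(t),\qquad \lambda_j=(\pi j/m)^2,$$
$$S^p_{jk}=\sum_i\Phi_{jk}(\tau_i^p)(Y_i^p-Y^p_{i-1}),\qquad \tau_i^p=\tfrac12(t^p_{i-1}+t^p_i),$$
$$\hat H_k=\operatorname{diag}\Big(\hat\eta_p^2\,\frac nh\sum_{t_i^p\in B_k}(t_i^p-t^p_{i-1})^2\Big),\qquad \hat\eta_p^2=\frac1{2n_p}\sum_i(Y_i^p-Y_{i-1}^p)^2 .$$
For $d=1$ and $t_i=i/n$ we also allow the *equidistant variant*: $\tau_i=i/n$, $\lambda_j=4n\sin^2(\pi j/(2nh))$ and $\hat H_k=\hat\eta^2$.

Take integers $K\asymp n^{1/4}$ and $1\le J\le n^{o(1)}$. For a sequence $(z_l)_{1\le l\le1/h}$ write
$$\bar z_k=\frac1{2K+1}\sum_{l:\,|l-(k-1)|\le K}z_l .$$
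The pilot estimator is
$$\hat\Sigma_k=\bar P_k,\qquad P_l=\frac1J\sum_{j\le J}\big(S_{jl}S_{jl}^\top-\lambda_j\hat H_l\big).$$

We consider two choices of a linear map $\Pi$, a function $f$ and a matrix $\mathcal Z$.

* **LMM (local method of moments).** $\Pi C=\operatorname{vec}C$, $\ f(C)=(C\otimes C)^{-1}$, and $\mathcal Z\operatorname{vec}C=\operatorname{vec}(C+C^\top)$.
* **ICV (covolatility of two components, labelled 1 and 2).** $\Pi C=C_{12}$, $\ f(C)=(C_{11}C_{22}+C_{12}^2)^{-1}$, and $\mathcal Z=1$.

In both cases $f$ is smooth on positive definite matrices and homogeneous of degree $-2$. Its values are positive definite and commute with $\mathcal Z$. The Gaussian fourth-moment formula gives
$$\operatorname{Cov}\big(\Pi(TT^\top)\big)=f(C)^{-1}\mathcal Z\qquad\text{for }T\sim N(0,C).\tag{1}$$

The weights, the estimator and the variance estimator are
$$w_j(\Sigma,H)=\Big(\sum_if(\Sigma+\lambda_iH)\Big)^{-1}f(\Sigma+\lambda_jH)\,\Pi,$$
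$$\hat\theta_t=h\sum_{k\le t/h}\sum_jw_j(\hat\Sigma_k,\hat H_k)\big(S_{jk}S_{jk}^\top-\lambda_j\hat H_k\big),$$
$$\hat{\mathcal V}_t=h^2\sum_{k\le t/h}\Big(\sum_jf(\hat\Sigma_k+\lambda_j\hat H_k)\Big)^{-1}.$$
They may be defined arbitrarily if some $\hat\Sigma_k$ or $\hat H_k$ is not positive definite. Finally, let
$$\mathcal V(\Sigma,H)=\Big(\frac1\pi\int_0^\infty f(\Sigma+x^2H)\,dx\Big)^{-1},\qquad \mathcal V_s=\mathcal V(\Sigma_s,H(s)).$$

**Theorem.** *In both cases, stably in the Skorokhod space on $[0,1]$,*
$$n^{1/4}\Big(\hat\theta_t-\Pi\int_0^t\Sigma_s\,ds\Big)\longrightarrow\int_0^t(\mathcal V_s\mathcal Z)^{1/2}\,dW'_s,\tag{2}$$
*where $W'$ is a Brownian motion independent of $\mathcal G$. For each $t\in(0,1]$,*
$$\hat{\mathcal V}_t^{-1/2}\Big(\hat\theta_t-\Pi\int_0^t\Sigma_s\,ds\Big)\xrightarrow{\ d\ }N(0,\mathcal Z).\tag{3}$$
*For LMM, with $G=H^{1/2}(H^{-1/2}\Sigma H^{-1/2})^{1/2}H^{1/2}$,*
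$$\mathcal V=2(\Sigma\otimes G+G\otimes\Sigma).\tag{4}$$
*For ICV, with $\kappa=\Sigma_{11}\Sigma_{22}+\Sigma_{12}^2$,*
$$\mathcal V=2\sqrt\kappa\,\Big(\Sigma_{11}H_{22}+\Sigma_{22}H_{11}+2\sqrt{\kappa H_{11}H_{22}}\Big)^{1/2}.\tag{5}$$

### Relation to the statements in [AB]

The LMM case is their Theorem 3 and the ICV case is their Theorem 2. Their Theorem 1 is the equidistant variant of LMM with $d=1$. There $\mathcal Z=2$, $\mathcal V_s\mathcal Z=8\eta|\sigma_s|^3$, and their variance estimator is $2\hat{\mathcal V}_t$.

They do not fix $J$, but they require the pilot to have error $O(n^{-1/8})$. For $J\ge m$ its variance is of order $J^3/(Km^4)$ even for constant volatility and Gaussian noise. Their requirement therefore forces $J=O(\log^{4/3}n)$, which our range includes.

I have corrected the following misprints in the arXiv version of [AB].

* The multivariate bias corrections omit the frequency factor, which does appear in their proof. A bin index in the multivariate pilot is mistyped. The factor $(F_p^{-1})'(t)$ should be $1/F_p'(t)$, as it is in their Theorem 3.
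* The closed form in their Theorem 2 does not involve the noise variances and vanishes for $\Sigma=\mathrm{Id}$ under regular sampling. Formula (5) evaluates the integral that their proof derives. It gives the value $4\eta|\sigma|^3$ stated in their Remark 2.
* In the functional limit of their Theorem 3, $\mathcal Z$ must stand to the left of the Kronecker products, since otherwise the limit need not be a symmetric matrix. The limit then has the law in (2), with the covariance that they state at $t=1$.

## 3. Preliminaries

Write $E_k=E[\,\cdot\mid\mathcal G_{kh}]$ and $\Delta_kN=N_{kh}-N_{s_k}$, and let $\|\cdot\|_r$ denote the $L^r(P)$ norm. Constants in $\lesssim$ and $O(\cdot)$ are deterministic and independent of $n$ and of all indices. The symbol $\lessapprox$ allows a further deterministic factor $n^{o(1)}$. BDG stands for the Burkholder–Davis–Gundy inequality.

**Jacod's theorem** ([J]; [JS, Theorem IX.7.28]). *Let $\zeta_k=\zeta_k^n$ be $\mathcal G_{kh}$-measurable vectors with $E_{k-1}\zeta_k=0$ and $\sum_kE|\zeta_k|^4\to0$. Let $C$ be an adapted càdlàg process of positive semidefinite matrices. Suppose that for every $t$ and every square-integrable martingale $N$,*
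$$\sum_{k\le t/h}E_{k-1}[\zeta_k\zeta_k^\top]\xrightarrow{P}\int_0^tC_s\,ds,\qquad\sum_{k\le t/h}E_{k-1}[\zeta_k\Delta_kN]\xrightarrow{P}0 .$$
*Then $\sum_{k\le t/h}\zeta_k\to\int_0^tC_s^{1/2}dW'_s$ stably as processes, with $W'$ a Brownian motion independent of $\mathcal G$.*

**Reductions.** By the usual localisation [JP, §4.4.1], we may assume that $b$, $\sigma$, $\Sigma^{-1}$ and the Hölder constant or the characteristics of $\sigma$ are bounded.

Next change the measure by the stochastic exponential of $-\int(\sigma^\top\Sigma^{-1}b)^\top dW$. This removes the drift of $X$, leaves the noise unchanged and keeps the characteristics of $\sigma$ bounded. Stable convergence and convergence in probability are invariant under equivalent changes of measure. So we assume $b=0$.

Under either hypothesis on $\sigma$ we now have
$$E\big[|\sigma_t-\sigma_s|^2\mid\mathcal G_s\big]\lesssim t-s,\qquad \Sigma=A+M.\tag{6}$$
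Here $A$ is adapted and bounded with $|A_t-A_s|\lesssim|t-s|^\alpha$, and $M$ is a bounded martingale with $\|M_t-M_s\|_2^2\lesssim|t-s|$. In the Hölder case take $M=0$. In the semimartingale case apply Itô's formula to $\sigma\sigma^\top$.

**The weights.** Put $c_j=1+\lambda_j\asymp1+j^2/m^2$ and $a_j=m^{-1}c_j^{-2}$. Comparison with integrals gives
$$\sum_ja_j\asymp1,\qquad\sum_ja_jc_j\lesssim1,\qquad\sum_jj\,a_jc_j\lesssim m\log n .\tag{7}$$

**Lemma 1.** *Uniformly on compact sets of pairs of positive definite matrices, $w_j$ and its derivatives up to order three are $O(a_j)$, and*
$$\mathcal V^n(\Sigma,H):=\Big(\frac1m\sum_jf(\Sigma+\lambda_jH)\Big)^{-1}\longrightarrow\mathcal V(\Sigma,H).$$

*Proof.* By homogeneity,
$$m^{-1}f(\Sigma+\lambda_jH)=a_j\,f\big((\Sigma+\lambda_jH)/c_j\big).$$
The last argument is a convex combination of $\Sigma$ and $H$, so it stays in a compact set. Hence this matrix is $\gtrsim a_j\mathrm{Id}$, and it and its derivatives are $O(a_j)$. By (7), $\mathcal V^n$ and its derivatives are bounded, which gives the bounds on $w_j$.

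Since $\lambda_{\lceil mx/\pi\rceil}\to x^2$, dominated convergence with a majorant $O((1+x^2)^{-2})$ gives $\mathcal V^n\to\mathcal V$. The derivative bound makes the convergence locally uniform. ∎

## 4. Estimates on one bin

Let $H_k=\operatorname{diag}\big(\eta_p^2\,n/(n_pF_p'(s_k))\big)$. Then $H_k-H(s_k)\to0$ uniformly, and $|H_{k+1}-H_k|\lesssim h^\alpha$. Put $C_{jk}=\Sigma_{s_k}+\lambda_jH_k$. Let $\mathcal K(C)=O(|C|^2)$ be the covariance matrix of $\operatorname{vec}(TT^\top)$ for $T\sim N(0,C)$.

**Lemma 2.** *We have $\|\hat H_k-H_k\|_4\lesssim h^\alpha$ and*
$$S_{jk}S_{jk}^\top-\lambda_j\hat H_k=\Sigma_{s_k}+Q_{jk}+r_{jk},\qquad \|r_{jk}\|_4\lesssim c_j\big(jh^\alpha+(nh)^{-1/2}\big).\tag{8}$$
*Here $Q_{jk}$ is symmetric and $\mathcal G_{kh}$-measurable, $E_{k-1}Q_{jk}=0$, $E_{k-1}|Q_{jk}|^4\lesssim c_j^4$, and*
$$E_{k-1}\big[\operatorname{vec}Q_{ik}(\operatorname{vec}Q_{jk})^\top\big]=1_{\{i=j\le h^{-\alpha}\}}\,\mathcal K(C_{jk})+O(c_ic_jh^{1/4}).\tag{9}$$

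*Proof.* **The grid.** Fix a component $p$, and relabel its observation times in $B_k$ as $t_1<\dots<t_L$. Since $F_p'$ is Hölder and $1/(nh)\lesssim h^\alpha$,
$$L=n_pF_p'(s_k)\,h\,(1+O(h^\alpha)),$$
and every spacing that meets $B_k$ equals $(h/L)(1+O(h^\alpha))$. Hence $t_i=s_k+(i-\frac12)h/L+O(h^{1+\alpha})$.

The squared noise increments are 1-dependent with mean $2\eta_p^2$, and the signal increments are $O(n^{-1/2})$ in $L^8$. So $\|\hat\eta_p^2-\eta_p^2\|_4\lesssim n^{-1/2}$, and the bound on $\hat H_k$ follows.

**The signal.** The function $\Phi_{jk}$ has Lipschitz constant $O(jh^{-3/2})$. By BDG, the signal part of $S_{jk}^p$ differs from $\int\Phi_{jk}\,dX^p$ by $O(j/(nh))=O(jh^\alpha)$ in $L^8$. Both are bounded in $L^8$.

**The noise.** Sum by parts, using the tags $0$ and $1$ at the two ends of the sample, where $\Phi_{jk}$ vanishes. The noise part of $S^p_{jk}$ becomes
$$-\sum_i\epsilon^p_{t_i}\big(\Phi_{jk}(\tau_{i+1})-\Phi_{jk}(\tau_i)\big).$$
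Only the indices $0\le i\le L+1$ can contribute, and each coefficient is $O(\sqrt{\lambda_j/(nh)})$. In particular, BDG gives $\|S_{jk}\|_8\lesssim\sqrt{c_j}$. So for $j>h^{-\alpha}$ we may take $Q_{jk}=0$.

Now let $j\le h^{-\alpha}$. Then $j<L$ for large $n$. For $1<i<L$ the mean value theorem gives
$$\Phi_{jk}(\tau_{i+1})-\Phi_{jk}(\tau_i)=\frac{\sqrt{\lambda_j(H_k)_{pp}}}{\eta_p}\sqrt{\frac2L}\,\Big(\cos\frac{\pi j(i-\frac12)}L+O(jh^\alpha)\Big).$$
Define
$$e^p_{jk}=-\frac1{\eta_p}\sqrt{\frac2L}\sum_{i=1}^L\epsilon^p_{t_i}\cos\frac{\pi j(i-\frac12)}L,\qquad T_{jk}=\int\Phi_{jk}\,dX+(\lambda_jH_k)^{1/2}e_{jk}.$$
Apply BDG to the interior terms, and bound the at most four end terms individually. This gives
$$\|S_{jk}-T_{jk}\|_8\lesssim\sqrt{c_j}\,\big(jh^\alpha+(nh)^{-1/2}\big),\qquad E_{k-1}|T_{jk}|^8\lesssim c_j^4 .$$

The discrete cosine vectors are orthonormal. So, for fixed $k$, the $e_{jk}^p$ are uncorrelated with variance one. They are also independent of $\mathcal F\vee\mathcal G_{s_k}$. By (6),
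$$E_{k-1}[T_{jk}T_{jk}^\top]=\int\Phi_{jk}^2(s)\,E_{k-1}\Sigma_s\,ds+\lambda_jH_k=C_{jk}+O(h^\alpha).$$
Thus $Q_{jk}=T_{jk}T_{jk}^\top-E_{k-1}[T_{jk}T_{jk}^\top]$ satisfies (8) and the moment bound.

**Covariances.** Define $\tilde T_{jk}$ and $\tilde Q_{jk}$ in the same way, with $\sigma_{s_k}dW$ in place of $dX$. By BDG, (6) and the boundedness of $\sigma$, we have $E_{k-1}|T_{jk}-\tilde T_{jk}|^4\lesssim h$. Hence
$$E_{k-1}|Q_{jk}-\tilde Q_{jk}|^2\lesssim c_jh^{1/2}.\tag{10}$$
For Gaussian noise, the $\tilde T_{jk}$ are independent $N(0,C_{jk})$ vectors given $\mathcal G_{s_k}$, so $\tilde Q$ satisfies (9) without error. For general noise, the fourth cumulants add $L$ terms of size $O(c_ic_j/L^2)$ per component. Together with (10), this proves (9). ∎

**Lemma 3.** *Let $g_{jk}$ be $\mathcal G_{s_k}$-measurable linear maps with $|g_{jk}|\lesssim a_j$, and put $\zeta_k=n^{1/4}h\sum_jg_{jk}Q_{jk}$. Then, for every square-integrable martingale $N$,*
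$$\sum_kE|\zeta_k|^4\to0,\qquad\sum_kE\big|E_{k-1}[\zeta_k\Delta_kN]\big|\to0 .$$

*Proof.* By Minkowski's inequality and (7), the first sum is $O(nh^3)\to0$. By (9),
$$E|\zeta_k|^2\lesssim hm\Big(\sum_ja_j^2c_j^2+h^{1/4}\Big)\lesssim h .$$
The second sum is at most $(\sum_kE|\zeta_k|^2)^{1/2}\|N_1\|_2$. By (10), we may therefore replace $Q$ by $\tilde Q$ at a cost $O(\sqrt m\,h^{1/4})$. We may also restrict $N_1$ to a total subset of $L^2(\mathcal G_1)$.

Take $N_1=N_1'N_1''$, with $N_1'$ bounded and $\mathcal F_1$-measurable, and $N_1''$ a bounded function of finitely many noise variables. By independence, the corresponding martingales satisfy $N=N'N''$. The factor $N''$ changes on a bounded number of bins, and each of these contributes $O(\sqrt h)$.

On every other bin $\Delta_kN=N''_{s_k}\Delta_kN'$, so we can integrate out the noise in that bin. This turns each nonzero $\tilde Q_{jk}$ into
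$$\sigma_{s_k}(\beta_{kh}\beta_{kh}^\top-\mathrm{Id})\sigma_{s_k}^\top,\qquad\beta_t=\int_0^t\Phi_{jk}\,dW .$$
By Itô's formula, $\zeta_k$ turns into $\int_{B_k}\gamma_s\,dW_s$ with $E_{k-1}\gamma_s=0$. By Jensen's inequality, $E\int_{B_k}|\gamma_s|^2ds\lesssim h$.

Write $d\langle W,N'\rangle_s=\rho_s\,ds$, with $\rho$ predictable and square-integrable. Then
$$E_{k-1}\Big[\Delta_kN'\int_{B_k}\gamma_s\,dW_s\Big]=E_{k-1}\int_{B_k}\gamma_s(\rho_s-E_{k-1}\rho_s)\,ds .$$
By Cauchy–Schwarz, these bins together contribute at most a constant times
$$\Big(\int_0^1E\big|\rho_s-E[\rho_s\mid\mathcal G_{(s-h)^+}]\big|^2ds\Big)^{1/2}.$$
Since $\rho_s$ is $\mathcal G_{s-}$-measurable, this tends to zero by martingale convergence and dominated convergence. ∎

## 5. Proof of the theorem

**The pilot.** A *window* is a set of at most $K$ consecutive bin indices. For a sequence $D$ and a window $I$, let $D_I^*$ be the maximum of $|\sum_{k\in I'}D_k|$ over windows $I'\subset I$. If the $D_k$ are martingale differences with $\|D_k\|_4\le1$, then
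$$\|D_I^*\|_4\lesssim n^{1/8},\qquad\big\|\max_ID_I^*\big\|_4\lesssim n^{3/16}.\tag{11}$$
The first bound is BDG. For the second, partition the indices into $O(n^{1/4})$ windows so that any window meets at most two of them, and sum fourth powers.

By (8), $P_l=\Sigma_{s_l}+U_l+R_l$, where $U_l=J^{-1}\sum_{j\le J}Q_{jl}$ and
$$E_{l-1}U_l=0,\qquad E_{l-1}|U_l|^4\lessapprox1,\qquad\|R_l\|_4\lessapprox n^{-1/4}.\tag{12}$$
By (11), $\max_k|\bar U_k|\to0$ in probability. Summing fourth powers gives the same for $\max_l|R_l|$ and $\max_k|\hat H_k-H_k|$.

Each moving average has total weight between $1/3$ and $1$. So, with probability tending to one, all $\hat\Sigma_k$ and $\hat H_k$ lie in a fixed compact set of positive definite matrices. We choose this set to contain all $\Sigma_t$ and $H_k$ as well. By (6) and (12),
$$\|\hat\Sigma_k-\Sigma_{s_k}\|_2\to0\quad\text{uniformly in $k$, apart from $O(K)$ bins at the ends.}\tag{13}$$

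**The leading term.** Using $\sum_jw_j=\Pi$ and (8), write
$$\hat\theta_t=h\sum_{k\le t/h}\Pi\Sigma_{s_k}+h\sum_{k\le t/h}\sum_jw_j(\hat\Sigma_k,\hat H_k)(Q_{jk}+r_{jk}).$$
From now on, multiply $w_j$ by a smooth cutoff that is compactly supported in the positive definite pairs and equals one when both arguments lie in our compact set. The bounds on $w_j$ in Lemma 1 then hold for all pairs of symmetric matrices. Put
$$\xi_k(y)=n^{1/4}h\sum_jw_j(y,H_k)Q_{jk}.$$
Then, uniformly in $t$,
$$n^{1/4}\Big(\hat\theta_t-\Pi\int_0^t\Sigma_s\,ds\Big)=\sum_{k\le t/h}\xi_k(\hat\Sigma_k)+o_P(1).\tag{14}$$
Indeed, there are three errors, each bounded in $L^1$ after taking the supremum over $t$.

* By (7) and (8), the $r_{jk}$ contribute $O(n^{1/4}h^\alpha m\log n+m^{-1/2})$.
* Replacing $\hat H_k$ by $H_k$ in the weights costs $O(n^{1/4}h^\alpha)$.
* The Riemann sum costs $O(n^{1/4}h^\alpha)$ for $A$ and $O(n^{1/4}h)$ for $M$. For the latter, the integrals $\int_{B_k}(M_s-M_{s_k})\,ds$ are martingale differences with variance $O(h^3)$.

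The next lemma is proved in Section 6.

**Lemma 4.** *There are $\mathcal G_{s_k}$-measurable symmetric matrices $\Sigma_k^\circ$ that satisfy (13) in place of $\hat\Sigma_k$ and for which*
$$\sup_t\Big|\sum_{k\le t/h}\big(\xi_k(\hat\Sigma_k)-\xi_k(\Sigma_k^\circ)\big)\Big|\xrightarrow{P}0 .$$

**The limit.** Apply Jacod's theorem to $\zeta_k=\xi_k(\Sigma_k^\circ)$. By Lemma 3, only the covariance remains to be checked. Regard $w_j=w_j(\Sigma_k^\circ,H_k)$ as acting on vectorised matrices. By (9),
$$h^{-1}E_{k-1}[\zeta_k\zeta_k^\top]=m\sum_{j\le h^{-\alpha}}w_j\,\mathcal K(C_{jk})\,w_j^\top+O(mh^{1/4}).$$
The $j$-th term, including the factor $m$, is $O(a_j)$. So extending the sum to all $j$ costs $o(1)$. By Lemma 1, replacing $\Sigma_k^\circ$ by $\Sigma_{s_k}$ costs $O(1\wedge|\Sigma_k^\circ-\Sigma_{s_k}|)$. By (1), the sum then equals
$$\mathcal V^n\Big(\frac1m\sum_j\mathcal Zf(C_{jk})\Big)\mathcal V^n=\mathcal V^n\mathcal Z,\qquad\text{where }\mathcal V^n=\mathcal V^n(\Sigma_{s_k},H_k).$$
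Since $Kh\to0$ and $\Sigma$ is càdlàg, Lemmas 1 and 4 give
$$\sum_{k\le t/h}E_{k-1}[\zeta_k\zeta_k^\top]\xrightarrow{P}\int_0^t\mathcal V_s\mathcal Z\,ds .$$
Together with (14) and Lemma 4, this proves (2).

Similarly, Lemma 1 and (13) give
$$\sqrt n\,\hat{\mathcal V}_t=h\sum_{k\le t/h}\mathcal V^n(\hat\Sigma_k,\hat H_k)\xrightarrow{P}\int_0^t\mathcal V_s\,ds .$$
For $t>0$ the limit is positive definite and commutes with $\mathcal Z$. Hence (2) implies (3), even stably.

**The closed forms.** For $a,b,c>0$ we have the elementary integral
$$\Big(\frac1\pi\int_0^\infty\frac{dx}{ax^4+bx^2+c}\Big)^{-1}=2\sqrt c\,\big(b+2\sqrt{ac}\big)^{1/2}.$$
This gives (5) directly. For (4), write $H=\Theta\Theta^\top$ and $\Sigma=\Theta D^2\Theta^\top$ with $D=\operatorname{diag}(\delta_p)$ positive. Then $G=\Theta D\Theta^\top$, and
$$\mathcal V(\Sigma,H)=(\Theta\otimes\Theta)\,\mathcal V(D^2,\mathrm{Id})\,(\Theta\otimes\Theta)^\top .$$
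The middle matrix is diagonal. By the same integral, its entries are $2\delta_p\delta_q(\delta_p+\delta_q)$. It therefore equals $2(D^2\otimes D+D\otimes D^2)$, which gives (4). ∎

## 6. Proof of Lemma 4

For a sequence $y$ and a window $I$, define the variation norm
$$|y|_I=\max_{k\in I}|y_k|+\sum_{k,k+1\in I}|y_{k+1}-y_k| .$$
This norm is submultiplicative. From the definition of the moving average,
$$|\bar z|_I\lesssim\frac1K\sum_{l:\ \operatorname{dist}(l,I)\le K+1}|z_l| .\tag{15}$$

Put $\omega_I=n^{1/4}h\sum_ja_j(Q_{j\cdot})_I^*$. By (7) and (11),
$$\|\omega_I\|_4\lessapprox n^{-1/8},\qquad\big\|\max_I\omega_I\big\|_4\lessapprox n^{-1/16}.$$
The variation of $(H_k)$ on a window is $O(Kh^\alpha)=O(1)$. So, by Lemma 1, the sequence $w_j(y_k,H_k)$ has variation norm $O(a_j(1+|y|_I))$. The same holds for the first two derivatives of $w_j$. Abel summation in $k$ gives, for $\ell=0,1,2$,
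$$\Big|\sum_{k\in I}\xi_k^{(\ell)}(y_k)\,u_k^{\otimes\ell}\Big|\lesssim\omega_I\,(1+|y|_I)\,|u|_I^\ell .\tag{16}$$
This bound is pathwise, so the sequences $y$ and $u$ need not be adapted.

**Step 1: delay the Hölder part.** Let
$$z_l=A_{(s_l-Kh)^+}+M_{s_l}+U_l,\qquad y=\bar z .$$
By (12), $\|z_l\|_4\lessapprox1$ and $\|P_l-z_l\|_4\lessapprox n^{-\alpha/4}$. By (15), the same $L^4$ bounds hold for $|y|_I$ and $|\hat\Sigma-y|_I$, respectively.

Apply (16) with $\ell=1$ along the segment from $y$ to $\hat\Sigma$, on each window of a partition into $O(n^{1/4})$ windows. The bound for a window also covers its initial segments. Hölder's inequality gives
$$E\sup_t\Big|\sum_{k\le t/h}\big(\xi_k(\hat\Sigma_k)-\xi_k(y_k)\big)\Big|\lessapprox n^{1/4}\,n^{-1/8}\,n^{-\alpha/4}.$$
This tends to zero because $\alpha>1/2$.

Set $\Sigma_k^\circ=E_{k-1}y_k$. The sequence $y$ satisfies (13), so by Jensen's inequality $\Sigma^\circ$ does too.

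**Step 2: reveal the rest one bin at a time.** For $q\ge0$, let $y^q$ be the moving average of
$$z_l^q=A_{(s_l-Kh)^+}+M_{s_l\wedge qh}+U_l1_{\{l\le q\}} .$$
Because of the delay in $A$, we have $y_k^q=E_qy_k$ for $k\le q+1$. In particular $y_k^{k-1}=\Sigma_k^\circ$. Also $y_k^q=y_k$ for $k\le q-K+1$.

The increment $u^q=y^q-y^{q-1}$ is the moving average of $U_q1_{\{l=q\}}+\Delta_qM\,1_{\{l>q\}}$. So (15) gives, for all $q$ and $I$,
$$|u^q|_I\lesssim v_q:=\frac{|U_q|}K+|\Delta_qM|,\qquad |y|_I+|y^q|_I\lesssim V:=1+\frac1K\max_{I'}\sum_{l\in I'}|U_l| .$$
By (6) and (12), $\sum_qEv_q^2\lessapprox1$. Applying (11) to $|U_l|-E_{l-1}|U_l|$ and using (12) shows that $\|V\|_4\lessapprox1$. Hence $\Gamma=V\max_I\omega_I$ satisfies $\|\Gamma\|_2\lessapprox n^{-1/16}$.

Let $I_q=\{k\ge1:q-K<k\le q\}$. For every $p\le1/h$, telescoping gives
$$\sum_{k\le p}\big(\xi_k(y_k)-\xi_k(\Sigma_k^\circ)\big)=\sum_{k\in I_p}\big(\xi_k(y_k)-\xi_k(y_k^p)\big)+\sum_{q\le p}\sum_{k\in I_q}\big(\xi_k(y_k^q)-\xi_k(y_k^{q-1})\big).$$
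Bound the first sum on the right by (16) with $\ell=0$. Expand the second by Taylor's formula with integral remainder, and bound the remainder by (16) with $\ell=2$. The right-hand side becomes
$$\sum_{q\le p}D_q+O\Big(\Gamma+\Gamma\sum_qv_q^2\Big),\qquad D_q=\sum_{k\in I_q}\xi_k'(y_k^{q-1})\,u_k^q .$$
The error term tends to zero in probability, uniformly in $p$.

Each $D_q$ is $\mathcal G_{qh}$-measurable, and $|D_q|\lesssim\Gamma v_q$ by (16). So BDG in $L^1$, applied to $D_q-E_{q-1}D_q$, gives
$$E\max_p\Big|\sum_{q\le p}D_q\Big|\lesssim\|\Gamma\|_2\Big(\sum_qEv_q^2\Big)^{1/2}+\sum_qE|E_{q-1}D_q| .$$
The first term tends to zero.

It remains to bound the conditional means. For $k<q$, the factor $\xi_k'(y_k^{q-1})$ is $\mathcal G_{s_q}$-measurable and $E_{q-1}u_k^q=0$. So only $k=q$ contributes:
$$|E_{q-1}D_q|\le\big|E_{q-1}[\xi_q'(\Sigma_q^\circ)\,\Delta_qM]\big|+\frac1K\big|E_{q-1}[\xi_q'(\Sigma_q^\circ)\,U_q]\big| .$$
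The first terms sum to $o(1)$ in $L^1$ by Lemma 3, applied to the partial derivatives of the weights and to the entries of $M$. By (9), the second terms sum to at most a constant times
$$\frac1h\cdot\frac{n^{1/4}h}{KJ}\sum_{j\le J}\big(a_jc_j^2+c_jh^{1/4}\big)\lesssim\frac1m+c_Jh^{1/4}\longrightarrow0 .$$
This proves Lemma 4 and completes the proof of the theorem. ∎
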